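\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\H{\mathfrak{H}}
\def\1{\mathbf{1}}
\def\e{\mathbf{e}}
\def\ii{\mathrm{i}}
\def\x{\mathbf{x}}
\def\eps{\varepsilon}
\def\wh{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Almost sure divergence of chaos expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60H05, 42C15.}
\keywords{Wiener chaos, almost sure convergence, Rademacher--Menshov theorem, Weyl multiplier, Poisson chaos, Hoeffding decomposition.}

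\begin{abstract}
We prove that the Wiener chaos expansion of a bounded and uniformly continuous functional of Brownian motion can diverge almost surely, and we find the exact order of this phenomenon. The weight $\log^2p$, which guarantees the almost sure convergence of any orthogonal series, cannot be replaced by a weight of smaller order, and the general bound $o(\log n)$ on the partial sums cannot be improved. The same holds for Poisson and Rademacher chaos expansions. The proof reproduces Menshov's counterexample with plane waves, and then uses auxiliary randomness to make its modulus nearly constant.
\end{abstract}

\maketitle

\section{Introduction}

We start from an old problem. Let $(Y_p,p\ge0)$ be random variables such that
\begin{itemize}
\item[a)] $\E[Y_p\overline{Y_r}]=0$ whenever $p\ne r$,
\item[b)] $\sum_p\E|Y_p|^2<\infty$.
\end{itemize}
The series $\sum_pY_p$ then converges in $L^2$.
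\begin{center}
{\it Does it converge almost surely?}
\end{center}

What orthogonality alone can give was found by Rademacher \cite{Rad} and Menshov \cite{Men}; see also \cite{KS}. For $q\ge2$ one has, with an absolute constant $C$,
\begin{equation}\label{RM}
\Big\|\max_{n\le q}\Big|\sum_{p\le n}Y_p\Big|\,\Big\|_2\le C\log q\,\Big\|\sum_{p\le q}Y_p\Big\|_2 .
\end{equation}
It follows that the series converges almost surely as soon as
\begin{equation}\label{Weyl}
\sum_{p\ge1}(\log p)^2\,\E|Y_p|^2<\infty ,
\end{equation}
and, by Kronecker's lemma, that $\sum_{p\le n}Y_p=o(\log n)$ almost surely under b) alone. None of these statements can be improved for general orthogonal series. In Menshov's counterexample one arranges that, at a typical point, $Y_p$ looks like $1/(p-\lambda+\frac12)$ for a random integer $\lambda\le q$. Then $\sum_p|Y_p|^2$ is bounded, while the sum stopped at $\lambda$ has order $\log q$.

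For the classical orthogonal series much more is true. Condition b) suffices for martingale differences, for Fourier series by Carleson's theorem \cite{Car}, and for Hermite series in one Gaussian variable \cite{Muc}. This paper deals with the Wiener chaos expansion. Let $J_p$ be the projection onto the $p$th Wiener chaos, and write
\[
S_nF=\sum_{p\le n}J_p(F),\qquad S_q^*F=\max_{n\le q}|S_nF| .
\]
Our main result says that this expansion is as badly behaved as an arbitrary orthogonal series, even for bounded and continuous functionals.

\begin{thm}\label{main}
Let $B$ be a standard Brownian motion on $[0,1]$, and let $(w(p),p\ge0)$ satisfy $w(p)\ge1$ and $w(p)=o(\log^2p)$. There exist bounded and uniformly continuous functions $\mathfrak f,\mathfrak g:C[0,1]\to\R$ such that $F=\mathfrak f(B)$ and $G=\mathfrak g(B)$ have the following properties:
\begin{enumerate}
\item[\rm (i)] $\sum_pw(p)\,\E[J_p(F)^2]<\infty$, and yet $\limsup_n|S_nF|=+\infty$ almost surely;
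\item[\rm (ii)] $\limsup_n|S_nG|/\sqrt{w(n)}=+\infty$ almost surely.
\end{enumerate}
\end{thm}

In the language of orthogonal series, $\log^2p$ is the exact Weyl multiplier of the Wiener chaos expansion.

This expansion goes back to Wiener \cite{Wie}, Cameron and Martin \cite{CM} and It\^o \cite{Ito}, and its pointwise behavior was considered early on: see \cite{CH} for summability and \cite{OT} for absolute convergence. For every $F\in L^2$, the Abel means $P_tF=\sum_pe^{-pt}J_p(F)$ converge almost surely to $F$ as $t\to0$, by Stein's maximal theorem \cite{St70}. In finite dimension, Riesz means of any positive order converge too \cite{CDHLY}. Poly and Zheng \cite{PZ} proved that, inside a fixed finite sum of chaoses, almost sure convergence passes to each component. Their work was continued by Adamczak \cite{Ada} and by Pratelli and Rigo \cite{PR}, always with bounded orders. Theorem \ref{main} shows that no such principle survives when the order at which one cuts tends to infinity: the sequences $S_nF$ and $F-S_nF$ lie in complementary sums of chaoses and have a constant sum, but both diverge. As far as we know, it had not been decided whether $S_nF\to F$ almost surely for all $F\in L^2$.

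Theorem \ref{main} comes from the following finite statement, which reverses \eqref{RM} in probability and on bounded functions.

\begin{thm}\label{finite}
There is a constant $c>0$ such that, for every $q\ge2$, some continuous function $F$ of finitely many independent standard Gaussian variables satisfies
\[
-1\le F\le1\qquad\text{and}\qquad\P\big(S_q^*F\ge c\log q\big)\ge c .
\]
\end{thm}

Here is an outline of the proof. If $W$ is an isonormal Gaussian process, the plane wave $e^{\ii W(h)}$ is concentrated on the chaoses of order close to $\|h\|^2$. On suitable sums of plane waves, $S_n$ therefore acts as a Fourier cut-off along the level sets of a convex quadratic function of the frequency, which we call the energy. The construction takes place on tori of large dimension and has three steps.

First, we find two unit vectors $U_0,U_1$ with different energies, and a set $D$, such that $U_1$ lives on $D$ and $U_0$ lives outside $D$ up to a mass $O(\eps^2)$, while $\int_DU_1\overline{U_0}$ has order $\eps$. Second, we take a tensor power $\Psi$ of $\psi=(U_0+U_1)/\sqrt2$, in which the effects of order $\eps$ add up and those of order $\eps^2$ remain negligible. This produces Menshov's matrix, and $\lambda$ can be read from the bits $\1_D$ of the factors.

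At this stage the partial sums are large only in comparison with $|\Psi|$, which varies over many orders of magnitude. This gives a lower bound in $L^2$, but not the bound in probability that we need. The third step removes this obstacle. We hide each variable of $\Psi$ at a random place among many uniform decoys. An additional bit records the parity of the bits of the decoys, so that the bit of the true variable can be recovered although its place cannot. Averaging over the hidden choices makes the modulus nearly constant and leaves $\lambda$ visible.

The $L^2$ inequality \eqref{RM} is known to be sharp for suitable rearrangements of the trigonometric system (Karagulyan \cite{Kar}) and of the Walsh system (Lewko \cite{Lew}); in \cite{Kar}, passing to a bound in measure costs a factor $\sqrt{\log q}$. In our problem the order of summation is imposed. Our first step is modeled on a two-slit experiment protected by a repetition code, as in quantum error correction \cite{Shor}, and the third resembles the computation of sums by anonymous shuffling in cryptography \cite{IKOS}. No result from these fields is used.

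\medskip

\noindent{\bf Notation.} Given a sequence $\mathbb X=(X_i,i\ge1)$ of i.i.d. non-constant random variables, the $p$th Hoeffding chaos is the closed span in $L^2$ of the products $g_1(X_{i_1})\cdots g_p(X_{i_p})$, where the indices are distinct and the factors are centered and square integrable. When $X_1$ takes two values, this is the $p$th Rademacher chaos (symmetric or not), which consists of homogeneous sums of order $p$. For Poisson Wiener chaoses we refer to \cite{LP}. The letters $c,C$ and the symbol $O(\cdot)$ always refer to absolute constants.

\medskip

The Gaussian result carries over to these two settings.

\begin{thm}\label{other}
Let $J_p$ be the projection onto the $p$th Hoeffding chaos of $\mathbb X$, or onto the $p$th Wiener chaos of a standard Poisson process on $\R_+$. For every $w$ as in Theorem \ref{main}, there exist bounded functionals $F$ and $G$ of the sequence, respectively of the process, that satisfy {\rm(i)} and {\rm(ii)}.
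\end{thm}

Two problems are not settled by our method.

\smallskip

\noindent{\bf Open question 1.} Does $S_nF$ converge almost surely when $F$ is a square integrable function of a fixed number $d\ge2$ of Gaussian variables?

\smallskip

\noindent{\bf Open question 2.} What is the smallest possible number of variables in Theorem \ref{finite}, as a function of $q$?

\medskip

Section \ref{sec-Gauss} deduces Theorems \ref{finite} and \ref{main} from a statement about trigonometric polynomials, which is proved in Section \ref{sec-torus}. Section \ref{sec-other} contains the proof of Theorem \ref{other}.

\section{Almost sure divergence on the Gaussian Wiener chaoses}\label{sec-Gauss}

Let $W$ be an isonormal Gaussian process over an infinite-dimensional real separable Hilbert space $\H$; see \cite{Nua} for background. We allow complex random variables. The generating function of the Hermite polynomials gives
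\begin{equation}\label{plane}
\E\Big[J_p\big(e^{\ii W(h)}\big)\,\overline{J_p\big(e^{\ii W(h')}\big)}\Big]=e^{-(\|h\|^2+\|h'\|^2)/2}\,\frac{\langle h,h'\rangle^p}{p!},\qquad h,h'\in\H .
\end{equation}
For $h=h'$, these are the weights of the Poisson law with mean $\|h\|^2$.

Write $\T=\R/\Z$ and $\e(t)=e^{2\pi\ii t}$, and let $|A|$ be the Haar measure of $A\subset\T^d$. The \emph{spectrum} of a function on $\T^d$ is the set of $\xi\in\Z^d$ at which its Fourier coefficient is not zero. The \emph{degree} of a trigonometric polynomial is the maximum of $|\xi|_\infty$ over its spectrum. An \emph{energy} is a function $E(\xi)=Q(\xi)+\ell\cdot\xi$, where $\ell\in\Z^d$ and $Q$ is a positive semidefinite quadratic form with integer coefficients. Given an energy, we set
\[
\Pi_\lambda g(x)=\sum_{E(\xi)\le\lambda}\wh g(\xi)\,\e(\xi\cdot x),\qquad\lambda\in\Z .
\]

A \emph{wave family} $f$ on $\T^d$ is a finite family of trigonometric polynomials $f_\omega$, each with its own energy $E_\omega(\xi)=Q(\xi)+\ell_\omega\cdot\xi$. The quadratic part $Q$ must be the same for all labels $\omega$. We put
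\[
|f|=\Big(\sum_\omega|f_\omega|^2\Big)^{1/2},\qquad\Pi^*f=\max_{\lambda\in\Z}\Big(\sum_\omega|\Pi_\lambda f_\omega|^2\Big)^{1/2},
\]
where $\Pi_\lambda f_\omega$ is defined with $E_\omega$. We say that $f$ has \emph{size at most $Y$} if $d$, $|\ell_\omega|$, $|\xi|^2$, $Q(\xi)$ and $|E_\omega(\xi)|$ are at most $Y$ for every $\omega$ and every $\xi$ in the spectrum of $f_\omega$. There is no restriction on the number of labels.

\begin{prop}\label{key}
There is a constant $c_0>0$ with the following property. For every large integer $Y$, there exist a wave family $f$ of size at most $Y$ and a set $A$ of positive measure such that
\[
\big|\{\Pi^*f\ge c_0\log Y\}\big|\ge c_0|A|\qquad\text{and}\qquad\big\||f|-\1_A\big\|_2^2=o(|A|)\quad\text{as }Y\to\infty .
\]
\end{prop}

We postpone the proof to Section \ref{sec-torus}. The next lemma moves wave families to the Gaussian space, at a polynomial cost in the order.

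\begin{lemma}\label{transfer}
Let $Y$ be a large integer and let $f$ be a wave family on $\T^d$ of size at most $Y$. There exist a random point $X\in\T^d$ whose density lies between $1/2$ and $2$, random variables $Z_\omega$ of modulus one, and integers $0\le n_\lambda\le2Y^{12}$, such that
\begin{equation}\label{approx}
\big\|S_{n_\lambda}\big(Z_\omega f_\omega(X)\big)-Z_\omega\,(\Pi_\lambda f_\omega)(X)\big\|_2^2\le33\,Y^{-4}\|f_\omega\|_{L^2(\T^d)}^2
\end{equation}
for all $\omega$ and all $|\lambda|\le Y$. Moreover, $X$ and the $Z_\omega$ are continuous functions of finitely many variables $W(h)$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_d\in\H$ such that $g_\xi:=\sum_a\xi_ag_a$ satisfies
\[
\|g_\xi\|^2=Y^8Q(\xi)+Y^6|\xi|^2,\qquad\xi\in\R^d,
\]
and let $X=(W(g_a)/2\pi)_{a\le d}$ modulo $1$. Then $\E\,\e(\xi\cdot X)=e^{-\|g_\xi\|^2/2}$. Since $d\le Y$,
\begin{equation}\label{theta}
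\sum_{\xi\in\Z^d\setminus\{0\}}e^{-\|g_\xi\|^2/2}\le\big(1+3e^{-Y^6/2}\big)^d-1\le Y^{-4},
\end{equation}
which gives the bounds on the density.

The Gram matrix of the $g_a$ is at least $Y^6$ times the identity. Hence the equations $2\langle h,g_\xi\rangle=Y^8\,\ell_\omega\cdot\xi$, $\xi\in\R^d$, have a solution in the span of the $g_a$ with norm at most $Y^5|\ell_\omega|/2\le Y^6$. Adding a vector orthogonal to this span, we obtain a solution $h_\omega$ of norm exactly $Y^6$. Set
\[
Z_\omega=e^{\ii W(h_\omega)},\qquad n_\lambda=\big\lfloor Y^{12}+Y^8(\lambda+\tfrac12)\big\rfloor .
\]

Fix $\omega$ and $\lambda$. For $\xi$ in the spectrum of $f_\omega$, we have $Z_\omega\e(\xi\cdot X)=e^{\ii W(h_\omega+g_\xi)}$ and
\[
\|h_\omega+g_\xi\|^2=Y^{12}+Y^8E_\omega(\xi)+Y^6|\xi|^2\le2Y^{12}.
\]
This number is at most $n_\lambda-Y^8/4$ if $E_\omega(\xi)\le\lambda$, and at least $n_\lambda+Y^8/4$ otherwise. Put
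\[
\Delta_\xi=\big(S_{n_\lambda}-\1_{\{E_\omega(\xi)\le\lambda\}}\big)e^{\ii W(h_\omega+g_\xi)} .
\]
By \eqref{plane} and Chebyshev's inequality for the Poisson law, $\|\Delta_\xi\|_2^2\le32Y^{-4}$. Since $\|g_\xi\|^2\le2Y^9$ is much smaller than $\|h_\omega\|^2$, the vectors $h_\omega+g_\xi$ have positive inner products with one another. Summing \eqref{plane} over all $p$ thus yields $|\E[\Delta_\xi\overline{\Delta_{\xi'}}]|\le e^{-\|g_{\xi-\xi'}\|^2/2}$. By \eqref{theta}, the absolute row sums of the Gram matrix of the $\Delta_\xi$ are at most $33Y^{-4}$, and so is its operator norm. This is \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $f$ and $A$ from Proposition \ref{key}, and let $q=2Y^{12}$. As in Stein's maximal principle \cite{St61}, we add up independent copies with random signs. Apply Lemma \ref{transfer} in $R=\lceil1/|A|\rceil$ orthogonal subspaces of $\H$ to get independent copies $(X^r,(Z^r_\omega)_\omega)$, $r\le R$. Let $\eps_{r,\omega}$ be symmetric signs, independent of each other and of $W$, and set
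\[
F_0=\sum_{r,\omega}\eps_{r,\omega}Z_\omega^rf_\omega(X^r),\qquad T_\lambda=\sum_{r,\omega}\eps_{r,\omega}Z_\omega^r\,(\Pi_\lambda f_\omega)(X^r).
\]
The operators $S_n$ act with the signs held fixed. Probabilities and norms are taken over both $W$ and the signs. Note that $1\le R|A|\le2$.

With probability at least $1-e^{-c_0/2}$, one of the $X^r$ falls in $\{\Pi^*f\ge c_0\log Y\}$. On this event there is $|\lambda|\le Y$, depending only on $W$, with $\E[|T_\lambda|^2\,|\,W]\ge(c_0\log Y)^2$. The Khintchine and Paley--Zygmund inequalities then show that $|T_\lambda|\ge\frac12c_0\log Y$ with conditional probability at least $3/16$. Moreover, \eqref{approx} gives $\sum_{|\lambda|\le Y}\E|S_{n_\lambda}F_0-T_\lambda|^2=O(Y^{-3})$. So there is an absolute $c_1>0$ such that, for large $Y$,
\begin{equation}\label{F0}
\P\big(S_q^*F_0\ge c_1\log q\big)\ge c_1 .
\end{equation}

It remains to truncate. Let $F_1$ be the part of the sum $F_0$ in which $X^r\in A$ and $|f|(X^r)\le2$. Where these conditions fail we have $|f|\le2\big||f|-\1_A\big|$, so $\|F_0-F_1\|_2=o(1)$. Also,
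\[
\E|F_1|^4\le3\,\E\Big[\Big(4\sum_r\1_A(X^r)\Big)^2\Big]\le C .
\]
Let $F_2$ be the nearest point to $F_0$ in the disc of radius $M$ centered at $0$. Then
\[
\|F_0-F_2\|_2=\|(|F_0|-M)_+\|_2\le o(1)+C/M .
\]
If $M$ is a large absolute constant, \eqref{RM} and Chebyshev's inequality show that \eqref{F0} holds for $F_2$, with $c_1/2$ in place of $c_1$. Fix signs for which this remains true. Either the real part or the imaginary part of $F_2/M$ is then the required function for $q=2Y^{12}$. The other large values of $q$ follow by monotonicity of $S_q^*$, and $F=1$ serves for bounded $q$, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $q$, let $F_q$ be given by Theorem \ref{finite}, let $F_q'$ be a copy built on other Gaussian variables, and set
\[
G_q=\tfrac12P_t(F_q-F_q'),\qquad t=q^{-2}.
\]
By Mehler's formula, $G_q$ is a Lipschitz function of finitely many Gaussian variables and $|G_q|\le1$. The sequence $(J_p(G_q))_p$ has a symmetric law, and $\|J_p(G_q)\|_2\le e^{-pt}$. In particular $\sup_n|S_nG_q|<\infty$ almost surely.

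We have $\|S_q^*(P_tF_q-F_q)\|_2\le\sum_{p\le q}pt\le1$. So, with probability at least $c/2$, there is $n\le q$ with $|S_nP_tF_q|\ge\frac c2\log q$. For the first such $n$, we have $|S_nP_tF_q'|\le2$ with conditional probability at least $3/4$, by independence and Chebyshev's inequality. Hence, for an absolute $c_2>0$,
\begin{equation}\label{Gq}
\P\big(S_q^*G_q\ge c_2\log q\big)\ge c_2 .
\end{equation}

Let $\bar w(q)=\sup_pw(p)e^{-2p/q^2}\ge1$. Separating $p\le q^3$ from $p>q^3$, we see that $\bar w(q)=o(\log^2q)$. Furthermore,
\begin{equation}\label{wbar}
\sum_pw(p)\,\E[J_p(G_q)^2]\le\bar w(q),\qquad\max_{p\le q}w(p)\le e\,\bar w(q).
\end{equation}
Choose large integers $q_j$ with $\bar w(q_j)\le16^{-j}\log^2q_j$. Build the $G_{q_j}$ on disjoint sets of Haar coefficients of $B$; these coefficients are independent standard Gaussian variables and continuous linear functions of the path. Define
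\[
F=\sum_{j\ge1}\frac{j}{\log q_j}\,G_{q_j},\qquad G=\sum_{j\ge1}2^{-j}G_{q_j}.
\]
Since $\log q_j\ge4^j$, both series converge uniformly on $C[0,1]$, so their sums are bounded and uniformly continuous. The weighted sum in (i) is finite by \eqref{wbar} and Minkowski's inequality.

For a real sequence $y$, let $\|y\|_*=\sup_n|y_n|$ in case (i), and $\|y\|_*=\sup_n|y_n|/\sqrt{w(n)}$ in case (ii). Let $y^j$ be the sequence obtained by applying $(S_n)_n$ to the $j$th term of the relevant series. The $y^j$ are independent and symmetric. By \eqref{Gq} and \eqref{wbar}, $\P(\|y^j\|_*\ge c_2j/2)\ge c_2$. The Borel--Cantelli lemma gives $\sup_j\|y^j\|_*=\infty$ almost surely. Now L\'evy's inequality states that
\[
\P\Big(\sup_j\|y^j\|_*>a\Big)\le2\,\P\Big(\Big\|\sum_jy^j\Big\|_*>a\Big),\qquad a>0,
\]
as one sees by keeping the first term of norm larger than $a$ and reversing the signs of all the others. Thus $\|\sum_jy^j\|_*=\infty$ with probability at least $1/2$. Each $\|y^j\|_*$ is almost surely finite, so this probability equals one by Kolmogorov's zero-one law.
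\end{proof}

\section{Large partial sums on tori}\label{sec-torus}

We now prove Proposition \ref{key}, with one subsection for each step described in the introduction. Everything depends on a large integer $k$, and $o(\cdot)$ refers to $k\to\infty$. Set
\[
\eps=2^{-k/2},\qquad n=\lfloor\eps^{-3/2}\rfloor,\qquad K=\big\lceil e^{n\eps/\pi}\big\rceil,
\]
so that $n\eps^2\to0$ and $\log K\sim2^{k/4}/\pi$. We call a quantity \emph{moderate} if it is at most $\exp(k^C)$, and \emph{polynomial} if it is at most $K^C$. Thus $n$ and $1/\eps$ are moderate, a moderate quantity raised to the power $k^C$ is moderate, and every moderate quantity is less than $K$ for large $k$.

For an arc $I\subset\T$, write $\chi_I=|I|^{-1/2}\1_I$. If a function $g$ on $\T^d$ has total variation at most $\Lambda$ along every coordinate circle, then integration by parts in each variable gives
\begin{equation}\label{tail}
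\sum_{|\xi|_\infty>R}|\wh g(\xi)|^2\le d\Lambda^2/R .
\end{equation}
To \emph{truncate} a unit vector of $L^2$ at degree $R$ will mean to delete these frequencies and to normalize the result.

\subsection{Two almost separated waves}

\begin{lemma}\label{pair}
There exist $d=O(k^4)$, a set $D\subset\T^d$, and trigonometric polynomials $U_0,U_1$ on $\T^d$ of norm one and moderate degree, such that
\begin{equation}\label{tilt}
\int_D|U_0|^2+\int_{D^c}|U_1|^2=O(\eps^2),\qquad\int_DU_1\overline{U_0}=\frac\eps\pi+O(\eps^2).
\end{equation}
The function $\1_D$ has total variation at most $2$ along every coordinate circle. Finally, there is an energy $E$, with coefficients $O(K^4)$, such that
\begin{equation}\label{levels}
0\le E(\xi)-2K^2a\le K/n\qquad\text{on the spectrum of }U_a,\quad a\in\{0,1\}.
\end{equation}
In particular, $U_0$ and $U_1$ are orthogonal.
\end{lemma}

\begin{proof}
Form a list $(r_i,\theta_i)_{i\le m}$ by writing down, for each $r\in\{2^{-2},\dots,2^{-k}\}$, the pairs $(r,r)$ and $(r,\frac12-r)$, each of them $M=128k^2$ times. Thus $m\le2kM$. For $\theta\in\T$ and $y,z\in\T^m$, define
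\[
\Phi^\pm_\theta(y,z)=\prod_{i\le m}\frac{\chi_{[0,r_i)}(y_i)\pm\e(z_i)\,\chi_{[0,r_i)}(y_i+\theta_i-\theta)}{\sqrt2},\qquad\Phi_\theta=\frac{\Phi_\theta^++\Phi_\theta^-}{\sqrt2}.
\]
For each $\theta$, the functions $\Phi^+_\theta$ and $\Phi^-_\theta$ are orthonormal in $L^2(\T^{2m})$. Using $k$ blocks of variables $(y,z)$ and a single variable $\theta$, we obtain two unit vectors on $\T^d$, $d=1+2km$:
\[
V_0=(\Phi_\theta^+)^{\otimes k},\qquad V_1=\ii\,\e(\theta)\,\Phi_\theta^{\otimes k}.
\]
Consider the subsets of $\T^{2m}$
\[
\Gamma=\big\{\#\{i:y_i\notin[0,r_i)\}\text{ is even}\big\},\qquad\Gamma'=\Big\{\sum_i\cos2\pi z_i\ge0\Big\}.
\]
Define $D$ by its sections: $D_\theta=\Gamma^k$ for $\theta\in[\frac12,1)$, and $D_\theta$ is the complement of $(\Gamma')^k$ for $\theta\in[0,\frac12)$. The bound on the variation of $\1_D$ is clear.

Suppose that $\theta\in[\frac12,1)$. Then $r_i\le\theta-\theta_i\le1-r_i$, so the two terms in each factor of $\Phi^\pm_\theta$ have disjoint supports. Hence $\Phi_\theta^-=\Phi_\theta^+$ on $\Gamma$ and $\Phi_\theta^-=-\Phi_\theta^+$ outside $\Gamma$, that is, $\Phi_\theta=\sqrt2\,\1_\Gamma\Phi_\theta^+$. In particular $\int_\Gamma|\Phi^+_\theta|^2=\frac12$, and
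\[
\int_{D_\theta}|V_0|^2=\eps^2,\qquad\int_{D_\theta^c}|V_1|^2=0,\qquad\int_{D_\theta}V_1\overline{V_0}=\ii\,\e(\theta)\,\eps .
\]

Suppose next that $\theta\in[2^{-k-1},\frac12-2^{-k-1}]$. Under the density $|\Phi^\pm_\theta|^2$, the variables $\cos2\pi z_i$ are independent with means $\pm\rho_i/2$, where
\[
\rho_i=\int_\T\chi_{[0,r_i)}(y)\,\chi_{[0,r_i)}(y+\theta_i-\theta)\,dy\ge0 .
\]
At least $M$ indices satisfy $|\theta-\theta_i|\le r_i/2$, and for them $\rho_i\ge\frac12$. By Hoeffding's inequality, both $\int_{(\Gamma')^c}|\Phi_\theta^+|^2$ and $\int_{\Gamma'}|\Phi_\theta^-|^2$ are at most $\exp(-(M/4)^2/2m)\le e^{-2k}$. Consequently,
\[
\int_{D_\theta}|V_0|^2\le ke^{-2k},\qquad\int_{D_\theta^c}|V_1|^2\le2^{-k}(1+e^{-k})^{2k},\qquad\Big|\int_{D_\theta}V_1\overline{V_0}\Big|\le\sqrt k\,e^{-k},
\]
and all three bounds are $O(\eps^2)$.

The remaining values of $\theta$ form a set of measure $\eps^2$. Since $\int_{1/2}^1\ii\,\e(\theta)\,d\theta=1/\pi$, the functions $V_0,V_1$ satisfy \eqref{tilt}. They are bounded by $\exp(Ck^5)$ and have moderate variation along coordinate circles. By \eqref{tail}, their truncations $U_0,U_1$ at a suitable moderate degree satisfy $\|U_a-V_a\|_2\le\eps^2$, so \eqref{tilt} holds for them too.

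Finally, let $\xi=(\xi_0,\eta,\zeta)\in\Z\times\Z^{km}\times\Z^{km}$ be the frequency dual to $(\theta,y,z)$. When the products are expanded, the variable $y_i$ appears through $y_i-\theta$ in the terms containing $\e(z_i)$, and without $\theta$ in the others. So, on the spectrum of $V_a$,
\[
\zeta_i\in\{0,1\}\ \text{ for all }i,\qquad\xi_0+\sum_i\zeta_i\eta_i=a .
\]
There the energy
\[
E(\xi)=2K^2\xi_0+\sum_i\big[(K^2\zeta_i+\eta_i)^2-K^4\zeta_i\big]
\]
equals $2K^2a+|\eta|^2$. On the spectrum of $U_a$ the quantity $n|\eta|^2$ is moderate, which gives \eqref{levels}.
\end{proof}

From now on we write
\[
\psi=(U_0+U_1)/\sqrt2,\qquad b=\1_D .
\]
Then $\|\psi\|_2=1$ and $\int_D|\psi|^2=\frac12+O(\eps)$. Also $\|\psi\|_\infty$ is moderate, because the spectrum of $\psi$ has moderate cardinality.

\subsection{Tensor powers and Menshov's matrix}

On $(\T^d)^n$, let $\Psi(x)=\prod_j\psi(x^j)$ and $\mathbf b(x)=(b(x^j))_{j\le n}$.

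\begin{lemma}\label{tensor}
There exist $\kappa\in\{1,\dots,K\}^n$ and a function $\lambda:\{0,1\}^n\to\Z$ such that, for the energy $\sum_j\kappa_jE(\xi^j)$, the event
\begin{equation}\label{large}
\big|(\Pi_{\lambda(\mathbf b(x))}\Psi)(x)\big|\ge\tfrac18\log K\;|\Psi(x)|
\end{equation}
has probability at least an absolute constant $c>0$ under the density $|\Psi|^2$.
\end{lemma}

\begin{proof}
For $a\in\{0,1\}^n$, put $\Psi_a(x)=2^{-n/2}\prod_jU_{a_j}(x^j)$ and $\lambda(a)=2K^2\,\kappa\cdot a-1$. By \eqref{levels}, the energy lies between $2K^2\kappa\cdot a$ and $2K^2\kappa\cdot a+K^2$ on the spectrum of $\Psi_a$. Hence
\[
\Sigma(x):=(\Pi_{\lambda(\mathbf b(x))}\Psi)(x)=\sum_{a:\ \kappa\cdot a<\kappa\cdot\mathbf b(x)}\Psi_a(x).
\]
The $\Psi_a$ are orthogonal and $0\le\kappa\cdot a\le nK$, so \eqref{RM} gives $\|\Sigma\|_2\le C\log K$.

We now bound $\int\Sigma\overline\Psi$ from below. By \eqref{tilt} and the orthogonality of $U_0$ and $U_1$, uniformly in $t\in\T$,
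\begin{align*}
\mu(t)&:=\frac12\int\e(-tb)\,\big(U_0+\e(t)U_1\big)\,\overline{(U_0+U_1)}\\
&=\frac12\Big(1-\frac\eps\pi-\frac\eps\pi\e(t)\Big)+\frac12\Big(1+\frac\eps\pi+\frac\eps\pi\e(-t)\Big)+O(\eps^2)
=1-\frac{\ii\eps}\pi\sin2\pi t+O(\eps^2),
\end{align*}
where the two brackets come from $D^c$ and from $D$. Also $|\mu|\le1$. Let $N_0=nK+1$ and consider the modified conjugate Dirichlet kernel
\[
\Delta(t)=(1-\cos2\pi N_0t)\cot\pi t=2\sum_{0<r<N_0}\sin2\pi rt+\sin2\pi N_0t .
\]
It is odd, it satisfies $0\le\Delta(t)\le C\min(N_0,1/t)$ on $(0,\frac12]$, and $\int_0^{1/2}\Delta=\frac1\pi\log N_0+O(1)$. For integers $|r|<N_0$,
\[
\1_{\{r<0\}}=\frac12-\frac12\int_\T\e(rt)\,dt+\frac\ii2\int_\T\e(rt)\Delta(t)\,dt .
\]
We use this with $r=\kappa\cdot(a-\mathbf b(x))$. Since $\sum_a\int\e\big(t\kappa\cdot(a-\mathbf b)\big)\Psi_a\overline\Psi=\prod_j\mu(\kappa_jt)$, we obtain
\begin{equation}\label{pairing}
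\int\Sigma\overline\Psi=\frac\ii2\int_\T\prod_{j\le n}\mu(\kappa_jt)\,\Delta(t)\,dt+O(1).
\end{equation}

Choose the $\kappa_j$ independently at random, with $\P(\kappa_j=r)$ proportional to $1/r$ for $1\le r\le K$. The normalizing constant is $\log K+O(1)\sim n\eps/\pi$. Recall from \cite{Zyg} that the odd function $\sigma(t)=\sum_{r\le K}r^{-1}\sin2\pi rt$ is bounded uniformly in $K$, and that $\sigma(t)=\frac\pi2-\pi t+O(1/Kt)$ on $(0,\frac12]$. Since $n\eps^2\to0$, we have, uniformly in $t$,
\[
\E\prod_{j\le n}\mu(\kappa_jt)=\Big(1-\frac{\ii\sigma(t)+o(1)}n\Big)^n=e^{-\ii\sigma(t)}+o(1).
\]
(The limit $-\ii\e(t/2)$, $0<t<1$, has Fourier coefficients proportional to $1/(r-\frac12)$. This is Menshov's matrix.) As $\log N_0\sim\log K$, the expectation of \eqref{pairing} equals
\[
\int_0^{1/2}\sin\sigma(t)\,\Delta(t)\,dt+o(\log K)=\Big(\frac1\pi+o(1)\Big)\log K .
\]
Indeed, $\sin\sigma(t)=1+O(t+1/Kt)$ on $[1/K,\frac12]$, and $\int_0^{1/K}\Delta=O(\log n)$.

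Hence some $\kappa$ gives $\int|\Sigma||\Psi|\ge\frac14\log K$. Under the density $|\Psi|^2$, the ratio $|\Sigma|/|\Psi|$ then has mean at least $\frac14\log K$ and second moment at most $C\log^2K$. The Paley--Zygmund inequality concludes the proof.
\end{proof}

\subsection{Flattening by auxiliary randomness}

Distances between laws are measured in total variation. We use two elementary facts. First, if $g,g'$ are unit vectors of an $L^2$ space, the laws with densities $|g|^2$ and $|g'|^2$ are within $\|g-g'\|_2$ of each other. Second, a point can be hidden in a large sample.

\begin{lemma}\label{hide}
Let $\nu,\nu'$ be probability measures with $\nu'\le\Lambda\nu$. Draw independently $m$ points from $\nu$ and one point from $\nu'$, and list them in uniformly random order. The law of the list is within $\sqrt{\Lambda/m}$ of $\nu^{\otimes(m+1)}$.
\end{lemma}

\begin{proof}
With $h=d\nu'/d\nu$, the list has density $\frac1{m+1}\sum_ih(x_i)$. Under $\nu^{\otimes(m+1)}$, this function has mean one and variance at most $\Lambda/(m+1)$.
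\end{proof}

We work on the torus $\mathbb S=\T^2\times(\T\times\T^d)^P$, whose points we write as
\[
\x=\big(t,u,(v_p,x_p)_{p\le P}\big).
\]
We call $t$ the \emph{clock}, $u$ the \emph{key}, $(v_p,x_p)$ a \emph{particle} and $v_p$ its \emph{marker}. The frequencies dual to $t$, $v_p$ and $x_p$ are denoted by $\tau$, $\tau_p$ and $\xi_p$.

\begin{lemma}\label{flat}
For some polynomial $P$, there exist a set $A_0\subset\mathbb S$ of positive measure, a function $\tilde b:\mathbb S\to\{0,1\}$ taking each value on half of $A_0$, and a random label $\omega$ with finitely many values, with the following properties. To each label correspond an index $p(\omega)\le P$, a set $\mathcal M_\omega\subset\{1,\dots,P\}$, and a trigonometric polynomial $G_\omega$ on $\mathbb S$ of norm one and polynomial degree, such that
\begin{enumerate}
\item[\rm(a)] $G_\omega$ does not depend on $x_{p(\omega)}$, and the energy
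\[
E_\omega=\tau+\sum_{p\in\mathcal M_\omega}\tau_p+\sum_{p\le P}E(\xi_p)
\]
vanishes on its spectrum.
\end{enumerate}
Moreover, if $\x$ has conditional density $|\psi(x_{p(\omega)})G_\omega(\x)|^2$ given $\omega$, then
\begin{enumerate}
\item[\rm(b)] $\tilde b(\x)=b(x_{p(\omega)})$ with probability $1-O(\eps^2)$;
\item[\rm(c)] the law of $\x$ is within $O(\eps^2)$ of the law obtained by drawing a bit $\alpha$ with mean $\int_D|\psi|^2$, and then a uniform point of $A_0\cap\{\tilde b=\alpha\}$.
\end{enumerate}
\end{lemma}

A function of zero energy cannot be prescribed freely in the variable $x_p$. It can, however, be prescribed approximately while the clock stays in a short arc. Each decoy will therefore belong to a team, whose members take turns in front of a moving window and are hidden in a crowd the rest of the time.

\begin{proof}
\emph{Construction.} Let
\[
N=\big\lceil\eps^{-4}\|\psi\|_\infty^2\big\rceil,\qquad L=K^7,\qquad P=1+NL+K^{34}.
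\]
The number $N$ is moderate. The pair $(\1_{D^c},\1_D)$ is a unit vector of $L^2(\{0,1\}\times\T^d)$. By \eqref{tail}, it is within $\eps^2/N$ of its truncation $g=(g_0,g_1)$ at a moderate degree. For $s\in\T$, put
\[
g^s_\beta(x)=\sum_\xi\wh{g_\beta}(\xi)\,\e\big(\xi\cdot x-sE(\xi)\big),\qquad\beta\in\{0,1\}.
\]
The spectrum of $g_\beta$ has moderate cardinality, and $|E|\le K^5$ on it. Therefore
\begin{equation}\label{decoy}
|g_\beta^s|^2\le K\|g_\beta\|_2^2\ \text{ for all }s,\qquad\big\|g^s-(\1_{D^c},\1_D)\big\|_2\le2\eps^2/N\ \text{ for }|s|\le1/L .
\end{equation}

The label $\omega$ consists of the following independent choices:
\begin{itemize}
\item a uniformly random assignment of roles to the $P$ indices, namely one \emph{signal} $p(\omega)$, one \emph{decoy} for each pair $(i,l)$ with $1\le i\le N$ and $0\le l<L$, and a \emph{crowd} made of the other $K^{34}$ indices;
\item bits $\beta_1,\dots,\beta_N$, with $\P(\beta_i=\beta)=\|g_\beta\|_2^2$;
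\item offsets $s_1,\dots,s_N$, uniform in $\{0,L^{-2},\dots,(L-1)L^{-2}\}$.
\end{itemize}
The \emph{window} is the arc $I_t=[t,t+1/L)$. Write $[u]=\1_{[1/2,1)}(u)$, and add bits modulo $2$. Let $G_\omega$ be the product of the following factors, one for the key and one for each particle $(v,x)$:
\[
\begin{array}{ll}
\text{key:}&\sqrt2\,\1_{\{[u]=\beta_1+\dots+\beta_N\}},\\[3pt]
\text{signal:}&\chi_{I_t}(v),\\[3pt]
\text{crowd:}&\chi_{\T\setminus I_t}(v),\\[3pt]
\text{decoy }(i,l):&\chi_{[s,s+L^{-2})}(v)\;g_{\beta_i}^{t-s}(x)/\|g_{\beta_i}\|_2,\quad\text{where }s=s_i+l/L .
\end{array}
\]
For fixed $t$, each factor has norm one in its own variables. So $t$ is uniform and independent of $\omega$, and given $(\omega,t)$ the key and the particles are independent. Finally, set
\[
A_0=\{\text{exactly $N+1$ markers lie in }I_t\},\qquad\tilde b(\x)=[u]+\sum_{p:\ v_p\in I_t}b(x_p).
\]
Shifting $u$ by $1/2$ preserves $A_0$ and changes $\tilde b$, so $\tilde b$ takes each value on half of $A_0$.

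\smallskip

\emph{Proof of {\rm(a)}.} Let $\mathcal M_\omega$ consist of the signal and the crowd. Their factors are functions of $v_p-t$, so each contributes opposite amounts to $\tau$ and $\tau_p$, and has $\xi_p=0$. A decoy with frequency $\xi_p$ contributes $-E(\xi_p)$ to $\tau$. The frequencies of the key and of the markers of the decoys do not enter $E_\omega$. Hence $E_\omega=0$ on the spectrum of $G_\omega$.

To obtain a trigonometric polynomial, truncate at degree $K^{100}$ each of the $P+1$ normalized indicators of arcs, as a function of $u$ or $v$. Functions of $v-t$ remain functions of $v-t$, so (a) is preserved. All the arcs have length at least $L^{-2}$. By \eqref{tail}, the conditional law of $\x$ given $(\omega,t)$ changes by $O(PK^{-43})=O(\eps^2)$. We may thus ignore this truncation in the rest of the proof.

\smallskip

\emph{Proof of {\rm(b)}.} From now on we condition on $t$. For each $i$, exactly one decoy $(i,l)$ has $s=s_i+l/L$ in $I_t$; call it \emph{active}. This $s$ is uniform among the $L$ multiples of $L^{-2}$ in $I_t$. Unless it is the last of them, the active marker lies in $I_t$ and the other $L-1$ markers of the team lie outside. So, except on an event $\mathcal B$ of probability at most $N/L\le\eps^2$ that depends only on the offsets, the window contains exactly the signal and the $N$ active decoys.

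Attach to the $i$th active decoy the triple $(v,\beta_i,x)$. These $N$ triples are independent. Given $s$, the pair $(\beta_i,x)$ is independent of $v$ and has density $|g^{t-s}|^2$ on $\{0,1\}\times\T^d$. Unconditionally on $s$, the marker $v$ is uniform on a translate of $I_t$ by less than $L^{-2}$. By \eqref{decoy}, the law of the triple is therefore within $2\eps^2/N+1/L$ of the law of
\begin{equation}\label{ideal}
(v,b(x),x),\qquad(v,x)\text{ uniform on }I_t\times\T^d .
\end{equation}
In particular, with probability $1-O(\eps^2)$, all the active decoys satisfy $b(x)=\beta_i$. Outside $\mathcal B$, their bits then cancel $[u]$ in the definition of $\tilde b$, and only the bit of the signal remains.

\smallskip

\emph{Proof of {\rm(c)}.} The point $\x$ is obtained by drawing the key and one particle for each role, and then listing the particles in uniformly random order. Shuffling some of the particles beforehand does not change its law, so Lemma \ref{hide} can be applied to any group of roles. We make three replacements.

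First, condition on the bits $\beta_i$ and the offsets, outside $\mathcal B$. A crowd particle has the uniform law $\nu$ on $(\T\setminus I_t)\times\T^d$. By \eqref{decoy}, the law of an inactive decoy is at most $L^2K\nu=K^{15}\nu$. Replace the inactive decoys, one at a time, by crowd particles. By Lemma \ref{hide}, the total cost is at most
\[
\P(\mathcal B)+NL\sqrt{K^{15}/K^{34}}=O(\eps^2).
\]

Second, replace the triples of the active decoys by independent triples with law \eqref{ideal}. As we have seen, this costs $O(\eps^2)$.

Third, condition on the bit $\alpha=b(x_{p(\omega)})$, which has mean $\int_D|\psi|^2$. The key is now uniform on the half circle
\[
[u]=\alpha+\sum_{p:\ v_p\in I_t}b(x_p),
\]
a rule that makes no reference to the roles. The signal has conditional density at most $3\|\psi\|_\infty^2$ with respect to the uniform law on $I_t\times\T^d$, which is the law of each active decoy. By Lemma \ref{hide}, we may replace it by one more particle with this law, at a cost $\sqrt{3\|\psi\|_\infty^2/N}=O(\eps^2)$.

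We are left with $N+1$ uniform particles inside the window and $P-N-1$ uniform particles outside, in random order, and with a key that is uniform subject to $\tilde b=\alpha$. The measure of the section of $A_0$ at $t$ does not depend on $t$, so this is the law described in (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take independent copies $(\omega_j,\x^j)$, $j\le n$, of the pair in Lemma \ref{flat}. We now write $\omega=(\omega_j)_j$ and $\x=(\x^j)_j\in\mathbb S^n$, and we let $x_*=(x^j_{p(\omega_j)})_j$ be the list of the signals. With $A=A_0^n$ and $\kappa$ from Lemma \ref{tensor}, define
\[
f_\omega(\x)=\sqrt{|A|\,\P(\omega)}\;\Psi(x_*)\prod_{j\le n}G_{\omega_j}(\x^j),\qquad\text{with energy }\sum_{j\le n}\kappa_jE_{\omega_j}.
\]
The quadratic part of this energy does not depend on $\omega$. The dimension, the degrees and the coefficients are polynomial, so $f$ is a wave family of size at most $K^C$.

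The density of $\x$ is $|f|^2/|A|$. The law of $n$ independent bits with mean $\frac12+O(\eps)$ is within $O(\eps\sqrt n)$ of the uniform law, since the $\chi^2$ divergence equals $(1+O(\eps^2))^n-1$. By (c), the law of $\x$ is thus within $O(n\eps^2+\eps\sqrt n)=o(1)$ of the uniform law on $A$. Hence
\begin{equation}\label{flatness}
\big\||f|-\1_A\big\|_2^2\le\big\||f|^2-\1_A\big\|_1=o(|A|).
\end{equation}

By (a), $\Pi_\lambda f_\omega$ is obtained from $f_\omega$ by replacing $\Psi$ with $\Pi_\lambda\Psi$. Call $(\omega,\x)$ \emph{good} if $x_*$ satisfies \eqref{large} and $\mathbf b(x_*)=(\tilde b(\x^j))_j$. The point $x_*$ has density $|\Psi|^2$. By Lemma \ref{tensor} and (b), the pair is good with probability at least an absolute $c_3>0$. Let
\[
\rho(\x)=\sum_{\omega:\ (\omega,\x)\text{ good}}|f_\omega(\x)|^2 .
\]
The threshold $\lambda\big((\tilde b(\x^j))_j\big)$ depends on $\x$ only, and it is the right one for all good labels at once. Therefore
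\[
\Pi^*f\ge\tfrac18\log K\,\sqrt\rho .
\]
Now $\rho\le|f|^2$ and $\int\rho\ge c_3|A|$, so \eqref{flatness} gives $\int\min(\rho,\1_A)\ge c_3|A|/2$ for large $k$. It follows that $\rho\ge c_3/4$ on a set of measure at least $c_3|A|/4$.

This proves the proposition for $Y=K^C$, with $C$ a fixed large integer. The ratio of the values of $\log K$ for consecutive $k$ is bounded, so the proposition holds for all large $Y$ with a smaller $c_0$.
\end{proof}

\section{Almost sure divergence on the Hoeffding and Poisson chaoses}\label{sec-other}

In both settings of Theorem \ref{other}, the randomness splits into i.i.d. cells: the variables $X_i$, or the restrictions of the Poisson process to the intervals $[i-1,i)$. The projections $J_p$ preserve measurability with respect to any set of cells. The operator $P_t=\sum_pe^{-pt}J_p$ is a contraction of $L^\infty$, because it is an average over a partial resampling; see \cite[Section 3.1]{PZ} for this resampling and \cite[Chapter 20]{LP} for the Poisson case.

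\begin{proof}[Proof of Theorem \ref{other}]
Continuity aside, the proof of Theorem \ref{main} uses only these properties and Theorem \ref{finite}. So it is enough to establish the analogue of Theorem \ref{finite}, for large $q$ and for a function of finitely many cells. We use the invariance principle for symmetric statistics, as in \cite{DM}.

Choose i.i.d. variables $\eta_i$, one in each cell, which are centered, have variance one and have all moments finite. We take a bounded function of $X_i$ in the first setting, and the number of points in the cell minus one in the second. A product of $p$ distinct $\eta_i$ belongs to the $p$th chaos. By Newton's identities,
\[
N^{-p/2}\sum_{i_1,\dots,i_p\le N\text{ distinct}}\eta_{i_1}\cdots\eta_{i_p}
\]
is a fixed polynomial in the power sums $\pi_r=N^{-r/2}\sum_{i\le N}\eta_i^r$. This polynomial reduces to the Hermite polynomial $H_p(\pi_1)$ when $\pi_2=1$ and $\pi_r=0$ for $r\ge3$. These values are the limits of $\pi_2,\pi_3,\dots$ in every $L^s$, $s<\infty$, and $\pi_1$ is bounded in every such space. So the $L^2$ distance from $H_p(\pi_1)$ to the $p$th chaos tends to zero as $N\to\infty$.

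Let $\mathfrak f(Z)$ be the function given by Theorem \ref{finite}, where $Z$ is a standard Gaussian vector in $\R^d$. Let $Z_N$ consist of $d$ copies of $\pi_1$ built on disjoint sets of cells. Choose a polynomial $\mathfrak p$ with $\|(\mathfrak f-\mathfrak p)(Z)\|_2<1/(q+1)$, and write $\mathfrak p=\sum_p\mathfrak p_p$, where $\mathfrak p_p(Z)=J_p(\mathfrak p(Z))$. Each $\mathfrak p_p$ is a combination of products of Hermite polynomials of total degree $p$. The previous paragraph therefore gives $J_p(\mathfrak p(Z_N))-\mathfrak p_p(Z_N)\to0$ in $L^2$. By the central limit theorem, $S_q^*(\mathfrak p(Z_N))$ converges in law to $S_q^*(\mathfrak p(Z))$.

Since $\mathfrak f$ is bounded and continuous, $\|(\mathfrak f-\mathfrak p)(Z_N)\|_2\to\|(\mathfrak f-\mathfrak p)(Z)\|_2$. Thus, for large $N$, both $S_q^*((\mathfrak f-\mathfrak p)(Z))$ and $S_q^*((\mathfrak f-\mathfrak p)(Z_N))$ have $L^2$ norm at most one. Taking $q$ large and then $N$ large, Chebyshev's inequality yields
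\[
\P\Big(S_q^*\big(\mathfrak f(Z_N)\big)\ge\frac c2\log q\Big)\ge\frac c2 .
\]
As $|\mathfrak f(Z_N)|\le1$, this is the required statement.
\end{proof}

\end{document}
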